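\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Geodesically complete universes in massive gravity's rainbow:\\ an exact criterion beyond isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can an energy dependent geometry remove the big bang? The affirmative answers given so far in gravity's rainbow concern FRW universes, and rest on the time that elapses for comoving observers. We treat all timelike and null geodesics of the low energy metric, in all non-tilted Bianchi universes, including the Mixmaster. We first obtain estimates for massive gravity with a spatial reference metric of any rank. We then show that all these universes are geodesically complete if and only if $\int k\min\{1,g/n\}\,n^{-2}dn$ diverges at high density, where $k$ and $g$ are the rainbow functions and $n$ is the particle density. Within the stated ranges, this criterion does not depend on the equation of state, on the graviton mass or on the running of the constants. For radiation with $g=1$ and $k\sim\rho^{s}$ it requires $s\geq3/2$, in place of the known $s\geq1/2$. We also give a condition for bounded curvature. Finally, for two families of rainbow functions we prove past completeness without any symmetry.
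\end{abstract}

\maketitle

\section{Introduction}

The singularity theorems identify the big bang through the existence of incomplete causal geodesics \cite{HE}. A proposal for removing it should therefore be tested on all such geodesics. It should also be tested away from exact isotropy, because shear generically dominates the approach to the singularity and can make that approach chaotic \cite{BKL}.

Gravity's rainbow \cite{MS} is one such proposal. It starts from the dispersion relation
\begin{equation}
E^{2}k(\varepsilon)^{2}-p^{2}g(\varepsilon)^{2}=m_{0}^{2},\qquad \varepsilon=E/E_{p},
\end{equation}
and assigns a metric to each energy. In cosmology, the field equations are imposed on the metric that belongs to the average energy of the cosmic fluid \cite{Ling}. Awad, Ali and Majumder \cite{Awad} showed that a flat FRW universe then has infinite comoving age if $k$ grows at least like $\rho^{1/2}$, or has a pole at finite density. Santos, Gubitosi and Amelino-Camelia \cite{Santos} objected that this test is incomplete and that the dispersion relation changes the equation of state. Their own examples were singular. Further FRW studies are found in Refs.~\cite{Khodadi,GB}.

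Massive gravity of dRGT type \cite{dRGT} with a degenerate reference metric \cite{Vegh} has an FRW cosmology of its own \cite{Zhang,Li}. Hendi, Momennia, Eslam Panah and Panahiyan \cite{HMEP} combined it with gravity's rainbow. They found infinite comoving age for $k\sim\rho^{s}$ with $s\geq1/2$, and weaker conditions when Newton's constant and the graviton mass depend on energy.

The closest anisotropic results come from outside gravity's rainbow. Rescalings that complete the Kasner and vacuum Bianchi IX metrics have been proposed in conformal gravity \cite{conformal}. Naruko, Yoo and Sasaki \cite{Naruko} removed an anisotropic singularity by matter dependent conformal and disformal maps. These works exhibit a suitable transformation for given solutions. Rainbow functions are fixed in advance, so here one has to determine which of them work for all solutions at once.

We solve this problem for the non-tilted Bianchi universes. Write $k$ and $g$ as functions of the particle (or entropy) density $n$, defined for $n<n_{p}\leq\infty$. We show that the low energy metric of every such universe is timelike and null complete, in both time directions, if and only if
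\begin{equation}
\mathcal{I}\equiv\int^{n_{p}}k(n)\,\min\Big\{1,\frac{g(n)}{n}\Big\}\,\frac{dn}{n^{2}}=\infty. \label{crit}
\end{equation}
The low energy metric is the one whose proper time is computed in Refs.~\cite{Awad,HMEP}. The metric at the average energy stays incomplete, as explained in Sec.~III.

The paper is organized as follows. Section II derives the estimates that we need in massive gravity. Section III introduces the rainbow functions. Section IV proves the criterion, for fixed and for running constants, and bounds the curvature. Section V applies the results to the usual rainbow functions and to universes without symmetry. Section VI contains closing remarks. Throughout, $C$ denotes a positive constant that may depend on the solution and on the geodesic, but not on time.

\section{Homogeneous cosmology in massive gravity}

We consider the Lagrangian
\begin{equation}
\mathcal{L}=\mathcal{R}+m^{2}\sum_{j=1}^{4}c_{j}\,\mathcal{U}_{j}-16\pi G\rho(n), \label{L}
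\end{equation}
where $\mathcal{U}_{j}=j!\,e_{j}$ and the $e_{j}$ are the elementary symmetric polynomials in the eigenvalues of $\sqrt{g^{\mu\alpha}f_{\alpha\nu}}$. The fluid has a smooth density $\rho(n)>0$ and pressure $P=n\rho'-\rho$. Its equation of state is arbitrary, subject to
\begin{equation}
0\leq P\leq(1-\delta)\rho\qquad\text{for some }0<\delta\leq1. \label{eos}
\end{equation}

Let $\omega^{i}$ be a left invariant coframe on a three dimensional Lie group of any Bianchi type. We take
\begin{equation}
ds^{2}=-d\tau^{2}+h_{ij}(\tau)\,\omega^{i}\omega^{j},\qquad f=f_{ij}\,\omega^{i}\omega^{j}, \label{metric}
\end{equation}
with a comoving fluid. The constant matrix $f_{ij}$ is positive semidefinite of any rank, and $h_{ij}$ need not be diagonal. Let $a_{i}^{2}$ be the eigenvalues of $h$, and let $V=a_{1}a_{2}a_{3}$, so that $n=n_{0}/V$. If $\lambda_{i}\geq0$ are the eigenvalues of $\sqrt{h^{-1}f}$, the total energy density and principal pressures, multiplied by $8\pi G$, are
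\begin{equation}
\mathcal{E}=\varrho+m^{2}\sum_{j=1}^{3}b_{j}e_{j}(\lambda),\qquad
\mathcal{P}_{i}=n\frac{\partial\mathcal{E}}{\partial n}+\lambda_{i}\frac{\partial\mathcal{E}}{\partial\lambda_{i}}-\mathcal{E}. \label{EP}
\end{equation}
Here $\varrho=8\pi G\rho$ and $b_{j}=-j!\,c_{j}/2$. We assume $c_{j}\leq0$, so that the mass terms carry nonnegative energy. This is the sign adopted in Ref.~\cite{HMEP}.

The reference metric of Ref.~\cite{HMEP} has rank two. For eigenvalues $(0,\lambda,\lambda)$, Eq.~(\ref{EP}) gives $\mathcal{P}_{2}-\mathcal{P}_{1}=m^{2}(b_{1}\lambda+b_{2}\lambda^{2})$. Such a mass term is itself a source of shear, which is a further reason to go beyond FRW.

Define $\Theta=\frac12h^{-1}\dot h$, where the dot is $d/d\tau$, and set
\[
H=\tfrac13\,\mathrm{tr}\,\Theta=\frac{\dot V}{3V},\qquad \sigma^{2}=\tfrac12\,\mathrm{tr}(\Theta-H)^{2},\qquad \mathcal{P}=\tfrac13\sum_{i}\mathcal{P}_{i}.
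\]
Let $\Pi$ be the stress matrix, with eigenvalues $\mathcal{P}_{i}$. Let $\mathrm{Ric}$ and $S$ be the Ricci endomorphism and the scalar curvature of $h$. The field equations contain
\begin{eqnarray}
3H^{2}&=&\sigma^{2}+\mathcal{E}-\tfrac12S, \label{con}\\
\dot\Theta+3H\Theta&=&-\mathrm{Ric}+\Pi+\tfrac12(\mathcal{E}-3\mathcal{P}), \label{evo}
\end{eqnarray}
from which
\begin{equation}
\dot H=-\sigma^{2}-\tfrac12(\mathcal{E}+\mathcal{P})+\tfrac16S=-H^{2}-\tfrac23\sigma^{2}-\tfrac16(\mathcal{E}+3\mathcal{P}). \label{ray}
\end{equation}
By a \emph{Bianchi universe} we mean a solution of Eq.~(\ref{evo}), on its maximal interval, along which the other field equations hold. For diagonal class A models with diagonal $f$, the Mixmaster among them, it is enough to impose Eq.~(\ref{con}) at one time.

We shall use only two properties of the sources in the estimates below.
\begin{itemize}
\item[(E1)] $|\mathcal{P}|\leq\mathcal{E}$, $|\mathcal{P}_{i}|\leq C\mathcal{E}$ and $\mathcal{E}\geq\varrho(n)>0$, with $\varrho$ nondecreasing.
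\item[(E2)] Either $\mathcal{E}+3\mathcal{P}\geq0$ always, or $\mathcal{E}+\mathcal{P}\geq1/(Ca_{\max})$ for all sufficiently large $V$.
\end{itemize}
Both follow from Eq.~(\ref{EP}), which gives $\mathcal{E}+\mathcal{P}=n\varrho'+\frac13m^{2}\sum_{j}jb_{j}e_{j}$. If the term $m^{2}b_{1}e_{1}$ is absent, the first alternative of (E2) holds. Otherwise the second holds, because $e_{1}\geq\|f\|^{1/2}/a_{\max}$.

For the spatial curvature, write the structure constants as $c^{l}{}_{ij}=\epsilon_{iju}\nu^{ul}+A_{i}\delta^{l}_{j}-A_{j}\delta^{l}_{i}$. Let $N_{i}$ be the eigenvalues of $\nu h/V$, and let $A^{2}=h^{ij}A_{i}A_{j}$. For every labelling of the $N_{i}$, the standard formula \cite{EM} can be written as
\begin{equation}
S=-6A^{2}-\tfrac12(N_{1}+N_{2}-N_{3})^{2}+2N_{1}N_{2}. \label{S}
\end{equation}
Outside type IX some product $N_{i}N_{j}$ with $i\neq j$ is nonpositive, so $S\leq0$. In type IX we choose $\nu=1$, and then $N_{1}N_{2}=a_{3}^{-2}$. In all cases, therefore,
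\begin{equation}
S\leq2a_{\max}^{-2}\leq2V^{-2/3}. \label{Sb}
\end{equation}

The spatial momentum of a geodesic obeys an Euler equation
\begin{equation}
\dot p_{i}=\chi(\tau)\,c^{l}{}_{ij}h^{ju}p_{u}p_{l}. \label{euler}
\end{equation}
The function $\chi$ depends on the parametrization. We leave it arbitrary, so that constant covectors ($\chi=0$) are included. By antisymmetry $h^{ij}p_{i}\dot p_{j}=0$, and in type IX the sum $\sum_{i}p_{i}^{2}$ is conserved as well. For a nonzero solution, $p=(h^{ij}p_{i}p_{j})^{1/2}$ satisfies
\begin{equation}
\frac{d\ln p}{d\tau}=-H-\sigma_{p},\qquad |\sigma_{p}|\leq\frac{2\sigma}{\sqrt3}, \label{p}
\end{equation}
where $\sigma_{p}$ is the component of the traceless matrix $\Theta-H$ along the momentum.

Since the equations are invariant under time reversal, it suffices to study an interval $J=[0,\tau_{+})$. We distinguish two situations.

\emph{Bounded volume.} Suppose that $V\leq V_{*}$ on $J$. Any number of bounces and recollapses is allowed. We are going to show that
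\begin{equation}
H^{2}+\sigma^{2}+\mathcal{E}\leq\frac{C}{V^{2}},\qquad p\leq\frac{C}{V}. \label{key}
\end{equation}
Set $X=H^{2}+\frac13V^{-2/3}$. Equations (\ref{con}) and (\ref{ray}) give
\begin{eqnarray}
\dot X&=&-2H\left[\sigma^{2}+\tfrac12(\mathcal{E}+\mathcal{P})+\tfrac16(2V^{-2/3}-S)\right],\\
\frac{d}{d\tau}(V^{2}X)&=&2HV^{2}\left[\tfrac12(\mathcal{E}-\mathcal{P})+\tfrac13(2V^{-2/3}-S)\right].
\end{eqnarray}
Both brackets are nonnegative, by (E1) and Eq.~(\ref{Sb}). At a zero of $H$ we have $V^{2}X\leq\frac13V_{*}^{4/3}$. Where $H<0$, the function $V^{2}X$ is bounded by its value at the preceding zero of $H$, or at $\tau=0$. Where $H>0$, it is bounded by its value at the next zero. If there is no next zero, we are in a final interval of expansion $(\tau_{1},\tau_{+})$. There $X$ does not increase, so $V^{2}X\leq V_{*}^{2}X(\tau_{1})$. Hence $V^{2}X\leq C$ on $J$. Since $\sigma^{2}+\mathcal{E}\leq3X$, the first bound in Eq.~(\ref{key}) follows.

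For the second bound, consider an interval on which $3H^{2}>\sigma^{2}$. There $V$ is monotonic, and Eq.~(\ref{p}) gives
\begin{equation}
0\leq\frac{d\ln(pV)}{d\ln V}=\frac{2H-\sigma_{p}}{3H}\leq\frac43. \label{mono}
\end{equation}
Thus $pV$ is monotonic too. If the interval starts at $\tau_{1}$, then on it
\begin{equation}
pV\leq p(\tau_{1})V(\tau_{1})\,[V_{*}/V(\tau_{1})]^{4/3}. \label{last}
\end{equation}
Outside type IX, Eq.~(\ref{con}) gives $3H^{2}>\sigma^{2}$ on all of $J$, and we are done.

In type IX, define $a_{*}$ by $a_{*}^{-2}=\varrho(n_{0}/V_{*})$. Where $a_{\max}\leq a_{*}$, we have $pV\leq a_{*}^{2}(\sum_{i}p_{i}^{2})^{1/2}$, which is a constant. Where $a_{\max}>a_{*}$, we have $S/2<\mathcal{E}$, so Eq.~(\ref{mono}) applies. On a component of this second set with $a_{\max}=a_{*}$ at both ends, monotonicity bounds $pV$ by the same constant. There are at most two other components, one starting at $0$ and one reaching $\tau_{+}$, and Eq.~(\ref{last}) covers them. This proves Eq.~(\ref{key}).

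In particular, if $V$ is also bounded away from zero, then $\Theta$ is bounded and the solution cannot terminate at finite $\tau$.

\emph{Unbounded volume.} Suppose now that $V$ is unbounded on $J$. We claim that from some time on
\begin{equation}
H>0,\qquad \dot H\leq-\tfrac23\sigma^{2}. \label{late}
\end{equation}
Under the first alternative of (E2), the second inequality follows from Eq.~(\ref{ray}). Then $H$ is nonincreasing, and it must stay positive for $V$ to be unbounded. Under the second alternative, Eq.~(\ref{Sb}) gives $S\leq\frac12(\mathcal{E}+\mathcal{P})\leq\mathcal{E}$ above some volume $V_{1}$. In that range $H\neq0$ by Eq.~(\ref{con}), and $\dot H\leq-\sigma^{2}$ by Eq.~(\ref{ray}). A universe that expands beyond $V_{1}$ therefore keeps expanding, and the claim follows.

As $H$ is bounded above, $\tau_{+}=\infty$ and $V\to\infty$. Equations (\ref{p}) and (\ref{late}) now give
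\begin{equation}
\frac{d}{d\tau}\Big(\ln p+\tau H-\tfrac12\ln\tau\Big)\leq-\frac{1}{2\tau}\Big(1-\frac{2\tau\sigma}{\sqrt3}\Big)^{2}\leq0,
\end{equation}
so that for large $\tau$
\begin{equation}
p\leq C\tau^{1/2}. \label{plate}
\end{equation}
Under the strong energy condition, completeness in the expanding direction is known from arguments of this kind \cite{Rendall}.

We can now see that massive gravity alone leaves the big bang in place. Outside type IX, $H$ never vanishes. In the contracting direction $3H^{2}\geq\varrho\geq1/(CV)$, since $P\geq0$. Hence $|\dot V|\geq V^{1/2}/C$, and the density diverges at finite $\tau$.

\section{Homogeneous cosmology in massive gravity's rainbow}

Following Refs.~\cite{Ling,Awad,HMEP}, we impose the field equations on
\begin{equation}
ds^{2}=-\frac{dt^{2}}{k(\varepsilon)^{2}}+\frac{R_{ij}(t)}{g(\varepsilon)^{2}}\,\omega^{i}\omega^{j}, \label{rain}
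\end{equation}
where $\varepsilon$ is the average energy of the fluid particles in Planck units. It is a function of $n$. For $P=(\gamma-1)\rho$ those references use $\varepsilon\propto n^{\gamma-1}$, but we need no specific relation. We only assume that $k(n)$ and $g(n)$ are smooth and positive for $0<n<n_{p}$, and tend to $1$ as $n\to0$. If the rainbow functions exist only below the Planck energy, then $n_{p}$ is finite and the universe is restricted to a maximal time interval on which $n<n_{p}$. We put $V_{p}=n_{0}/n_{p}\geq0$.

The substitution
\begin{equation}
d\tau=dt/k,\qquad h_{ij}=R_{ij}/g^{2}
\end{equation}
turns Eq.~(\ref{rain}) into Eq.~(\ref{metric}), so all the results of Sec.~II apply. In particular, no choice of rainbow functions removes the singularity of the metric (\ref{rain}) itself.

The time $t$, whose divergence was established in Refs.~\cite{Awad,HMEP}, is the comoving proper time of the low energy metric
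\begin{equation}
ds_{0}^{2}=-dt^{2}+R_{ij}\,\omega^{i}\omega^{j}=-k^{2}d\tau^{2}+g^{2}h_{ij}\,\omega^{i}\omega^{j}. \label{low}
\end{equation}
This is the geometry of soft probes and of macroscopic clocks \cite{Santos}. It is a disformal transform \cite{Bek} of Eq.~(\ref{rain}). We call a rainbow universe \emph{nonsingular} if all timelike and null geodesics of Eq.~(\ref{low}) are complete.

The momenta of these geodesics obey Eq.~(\ref{euler}), because the factors $k$ and $g$ only change $\chi$. Their affine parameter $\ell$ is given by
\begin{equation}
d\ell=\frac{k\,d\tau}{\sqrt{\kappa+p^{2}/g^{2}}}, \label{aff}
\end{equation}
with $\kappa=1$ for timelike and $\kappa=0$ for null geodesics. The homogeneous slices are complete, so a geodesic continues as long as $\tau$ does. It is therefore complete exactly when the integral of Eq.~(\ref{aff}) diverges at both ends. The metric of a probe of any fixed energy differs from Eq.~(\ref{low}) by constant factors in $k$ and $g$, which do not affect this divergence.

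\section{When is every rainbow universe nonsingular?}

We now prove the criterion (\ref{crit}), first with fixed and then with running $G$ and $m$.

\subsection{Case 1: fixed constants}

\emph{Sufficiency.} Let $\mathcal{I}=\infty$, and let $J=[0,\tau_{+})$ be either half of the history.

If $V$ is unbounded on $J$, then $\tau_{+}=\infty$ and $k,g\to1$. Equations (\ref{plate}) and (\ref{aff}) give $d\ell\geq\tau^{-1/2}d\tau/C$ for large $\tau$, so the affine length is infinite.

If $V$ is bounded on $J$, Eq.~(\ref{key}) gives $p\leq C/V$ and $|\dot V|\leq C$. Hence
\begin{equation}
\int_{J}d\ell\geq\frac1C\int_{J}k\min\{1,gV\}\,d\tau. \label{lower}
\end{equation}
When $\inf_{J}V>V_{p}$, we have $\tau_{+}=\infty$ and the integrand has a positive lower bound. When $\inf_{J}V=V_{p}$, the volume takes every value between $V_{p}$ and $V(0)$. Using $d\tau\geq|dV|/C$, we then obtain
\begin{equation}
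\int_{J}d\ell\geq\frac1C\int_{V_{p}}^{V(0)}k\min\{1,gV\}\,dV=\infty,
\end{equation}
since for $V=n_{0}/n$ this integral is comparable to $\mathcal{I}$. Every causal geodesic is therefore complete.

\emph{Necessity.} Let $\mathcal{I}<\infty$. For any given $f_{ij}$ we construct an incomplete universe of type I, choosing coordinates in which $f$ is diagonal.

If $n_{p}$ is finite, take any diagonal data at $V=V_{p}$ that satisfy Eq.~(\ref{con}) with $H>0$. Near that instant, $\dot V$ and any nonzero $p$ are bounded above and away from zero. A timelike geodesic with $p\neq0$ then has past length comparable to $\int k\min\{1,g\}\,dV$, which is finite.

If $n_{p}=\infty$, we use the growth bound
\begin{equation}
\varrho+n|\varrho'|+nm^{2}+n^{2}|(m^{2})'|\leq Cn^{2-\delta}\qquad(n\geq1), \label{growth}
\end{equation}
which for fixed constants follows from Eq.~(\ref{eos}). Choose Kasner exponents $r_{1}\geq r_{2}\geq r_{3}\geq-\delta/2$ with $\sum r_{i}=\sum r_{i}^{2}=1$. Put
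\[
a_{i}=V^{r_{i}}e^{y_{i}},\qquad \sum_{i}y_{i}=0,\qquad x_{i}=VH_{i},\qquad H_{i}=\dot a_{i}/a_{i}.
\]
With $x=\sum_{i}x_{i}=\dot V$ and $Q_{i}=\mathcal{P}_{i}+\frac12(\mathcal{E}-3\mathcal{P})$, Eq.~(\ref{evo}) becomes
\begin{equation}
\frac{dx_{i}}{dV}=\frac{VQ_{i}}{x},\qquad \frac{dy_{i}}{dV}=\frac1V\Big(\frac{x_{i}}{x}-r_{i}\Big). \label{sys}
\end{equation}
For $|y|\leq1$ and small $V$, each $e_{j}$ is at most $CV^{-1-\delta/2}$. By Eq.~(\ref{growth}), the functions $V\mathcal{E}$ and $VQ_{i}$, and their $y$ derivatives, are then bounded by the integrable function $CV^{-1+\delta/2}$.

Given a continuous $y$ on $[0,V_{0}]$ with $\|y\|_{\infty}\leq1$ and $\sum_{i}y_{i}=0$, solve the first equation of (\ref{sys}) with $x_{i}(0)=r_{i}$. For small $V_{0}$, Gronwall's inequality gives
\begin{equation}
|x_{i}-r_{i}|\leq CV^{\delta/2},\qquad |x_{i}-\tilde x_{i}|\leq CV^{\delta/2}\|y-\tilde y\|_{\infty},
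\end{equation}
where $\tilde x$ corresponds to a second choice $\tilde y$. Integrating the second equation from $y(0)=0$ produces a new $y$, again with zero sum. Its norm, and the Lipschitz constant of the map so defined, are at most $CV_{0}^{\delta/2}$. For small $V_{0}$ the map is a contraction, and its fixed point solves Eq.~(\ref{sys}).

To check the constraint, let $D=\sum_{i<j}H_{i}H_{j}-\mathcal{E}$. Equation (\ref{evo}) and the identity $\dot{\mathcal{E}}=-\sum_{i}H_{i}(\mathcal{E}+\mathcal{P}_{i})$ give $\dot D=-6HD$. Thus $V^{2}D$ is constant. Its limit as $V\to0$ is $\sum_{i<j}r_{i}r_{j}=0$, so Eq.~(\ref{con}) holds.

On this solution $\dot V\to1$ and $a_{1}/V^{r_{1}}\to1$ as $V\to0$. By Eq.~(\ref{aff}), a timelike geodesic moving along the first axis has past length comparable to
\begin{equation}
\int_{0}k\min\{1,gV^{r_{1}}\}\,dV. \label{kas}
\end{equation}
For the exponents $(1,0,0)$ this is comparable to $\mathcal{I}$, and is finite.

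We conclude that \emph{every Bianchi universe of massive gravity's rainbow is nonsingular if and only if $\mathcal{I}=\infty$.} The same integral serves for all equations of state obeying Eq.~(\ref{eos}), and for all $m$, $c_{j}\leq0$ and $f_{ij}$.

\subsection{Case 2: running constants}

Let $G(n)$ and $m(n)$ now be smooth positive functions. To respect the Bianchi identities, we insert them in the Lagrangian (\ref{L}) before varying, as Markov and Mukhanov did for $G$ \cite{MM}. Equations (\ref{EP})--(\ref{ray}) keep their form, with $\partial/\partial n$ acting on $G$ and $m$ as well. The constraint contains $G(n)\rho$ and $m(n)^{2}$, as it does in Ref.~\cite{HMEP}.

Define $\Gamma=n\varrho'/\varrho$ and $\mu=n(m^{2})'/m^{2}$, and suppose that
\begin{equation}
0\leq\Gamma\leq2-\delta,\qquad -\tfrac13\leq\mu\leq1-\delta. \label{run}
\end{equation}
Suppose also that $c_{1}<0$ and $f\neq0$, and that at low density $m$ tends to a positive value with $\mu\to0$. Equation (\ref{EP}) gives
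\begin{equation}
\mathcal{E}+\mathcal{P}=\Gamma\varrho+m^{2}\sum_{j=1}^{3}\Big(\mu+\frac j3\Big)b_{j}e_{j}.
\end{equation}
This lies between $0$ and $2\mathcal{E}$, and the rest of (E1) is immediate. The term $j=1$ gives the second alternative of (E2). Integrating Eq.~(\ref{run}) gives Eq.~(\ref{growth}). These were the only properties of the sources used in Case 1. Hence \emph{the criterion $\mathcal{I}=\infty$ remains necessary and sufficient when the constants run in this range.}

Necessity uses Eq.~(\ref{growth}) alone. For $P=(\gamma-1)\rho$, with $G\propto\rho^{a}$ and $m\propto\rho^{b}$ at high density, it holds whenever $a<2/\gamma-1$ and $b<1/(2\gamma)$. This includes arbitrarily fast power law decay of both constants. The relaxation of the FRW condition by running constants, found in Ref.~\cite{HMEP}, therefore does not survive anisotropy. The reason is that the shear term in Eq.~(\ref{con}) carries no factor of $G$ or $m$.

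\subsection{Boundedness of the curvature}

Completeness does not prevent the curvature from diverging at infinite distance. We therefore estimate the Riemann tensor of Eq.~(\ref{low}) on an interval $J$ of bounded volume, in either of the two cases above.

Applied to constant covectors, Eq.~(\ref{key}) gives $\|h^{-1}\|\leq Cn^{2}$. The three products $N_{i}N_{j}$ with $i<j$ are the eigenvalues of $h^{-1}\mathrm{adj}\,\nu$, so they are $O(n^{2})$. Equation (\ref{con}) gives $-S\leq6H^{2}\leq Cn^{2}$. By Eq.~(\ref{S}), the quantities $A$ and $N_{1}+N_{2}-N_{3}$ are $O(n)$ for every labelling. Adding two such combinations shows that each $N_{i}$ is $O(n)$. In an orthonormal frame, the connection of $h$ is therefore $O(n)$ and its curvature is $O(n^{2})$. Equations (\ref{key}) and (\ref{evo}) then give $\Theta=O(n)$ and $\dot\Theta=O(n^{2})$.

Let $k_{1}=nk'/k$, $g_{1}=ng'/g$ and $g_{2}=ng_{1}'$. The expansion matrix of Eq.~(\ref{low}) and its derivative are
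\begin{equation}
\Theta_{0}=\frac{\Theta-3g_{1}H}{k},\qquad
\frac{d\Theta_{0}}{dt}=\frac{\dot\Theta-3g_{1}\dot H+9g_{2}H^{2}+3k_{1}H(\Theta-3g_{1}H)}{k^{2}},
\end{equation}
and its spatial connection is $O(n/g)$. By the Gauss, Codazzi and Ricci equations, the Riemann tensor consists of $d\Theta_{0}/dt$ and of terms quadratic in $\Theta_{0}$ and the spatial connection. Its components in a comoving orthonormal frame are thus bounded if
\begin{equation}
\frac ng+\frac nk\Big(1+|k_{1}|+|g_{1}|+|g_{2}|^{1/2}\Big)\quad\text{is bounded as }n\to n_{p}. \label{curv}
\end{equation}
The same condition bounds the Lorentz factor $(1+p^{2}/g^{2})^{1/2}$ of each timelike geodesic, because $p\leq Cn$.

We conclude that \emph{under condition (\ref{curv}), all polynomial invariants of the Riemann tensor are bounded on $J$, and so are its components in a parallel frame along any timelike geodesic.} No information about the sequence of Mixmaster oscillations was needed.

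\section{Nonsingular rainbow universes}

In the first four subsections we take $P=(\gamma-1)\rho$ with $1<\gamma<2$, so that $\rho\propto n^{\gamma}$, and we use $\varepsilon\propto n^{\gamma-1}$. The constants are fixed unless stated otherwise.

\subsection{Power laws}

Let $k\propto\rho^{s}$ and $g\propto\rho^{q}$ at high density. For comparison, a flat FRW universe has $p\propto n^{1/3}$, and near the big bang $|d\tau|$ is comparable to $n^{-1-\gamma/2}|dn|$. Equations (\ref{aff}) and (\ref{crit}) give the following necessary and sufficient conditions for completeness:
\begin{equation}
\begin{array}{lcc}
\hline\hline
\text{geodesics tested} & \text{condition} & \quad\gamma=4/3,\ q=0\\ \hline
\text{comoving, flat FRW \cite{Awad,HMEP}} & s\geq1/2 & s\geq1/2\\
\text{all causal, flat FRW} & s\geq1/2,\ \ s+q\geq1/2+1/(3\gamma) & s\geq3/4\\
\text{all causal, all Bianchi universes}\quad & s\geq1/\gamma,\ \ s+q\geq2/\gamma & s\geq3/2\\ \hline\hline
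\end{array}
\end{equation}
The first condition is thus insufficient even with exact isotropy. At $s=1/2$ and $q=0$, the Hubble rate of Eq.~(\ref{low}) tends to a positive constant in the past, and the incompleteness is the familiar one of inflation \cite{BGV}.

When the last condition fails, Eq.~(\ref{kas}) converges for a whole interval of Kasner exponents, so the failure is not confined to one special solution. For $k=g$, the single threshold $s\geq1/\gamma$ gives both completeness and condition (\ref{curv}). For radiation this means growth at least as fast as $\varepsilon^{3}$.

\subsection{First model}

For $k=(e^{\varepsilon}-1)/\varepsilon$ and $g=1$ \cite{AC}, the function $k$ grows faster than every power of $n$. Hence $\mathcal{I}=\infty$, and every Bianchi universe is nonsingular. Condition (\ref{curv}) fails, however. In a closed FRW universe whose volume tends to zero, the curvature does diverge at infinite affine distance, since $g=1$ leaves the spatial curvature unchanged.

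One may instead let the momentum $e^{\varepsilon}-1$ scale as $n^{1/3}$, as in Ref.~\cite{Santos}. Then $k$ is comparable to $n^{1/3}/\ln n$ and $\mathcal{I}$ is finite. The criterion thus traces the opposite conclusions of Refs.~\cite{Awad} and \cite{Santos} to their different functions $\varepsilon(n)$.

\subsection{Second model}

For $k=g=1/(1-\varepsilon)$ \cite{MS}, the density $n_{p}$ is finite and $k$ has a simple pole there. Hence $\mathcal{I}=\infty$. Moreover,
\begin{equation}
k_{1}=g_{1}=\frac{(\gamma-1)\varepsilon}{1-\varepsilon},\qquad g_{2}=\frac{(\gamma-1)^{2}\varepsilon}{(1-\varepsilon)^{2}},
\end{equation}
so condition (\ref{curv}) holds. Every Bianchi universe is nonsingular and has bounded curvature as $\varepsilon\to1$, with no running of the constants.

This extends the comoving FRW result of Ref.~\cite{Awad}. The finite time found for this model in Ref.~\cite{HMEP} comes from integrating over densities above the pole, which lie outside the range $\varepsilon<1$.

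\subsection{Third model}

For $k=1$ and $g=\sqrt{1-\varepsilon^{j}}$ with $j>0$, the integrand of Eq.~(\ref{crit}) is at most $n^{-2}$, and $\mathcal{I}$ is finite. Singular universes therefore exist. They also exist for the running constants with $a\leq-1$ and $b\leq0$ that were proposed for this model in Ref.~\cite{HMEP}.

\subsection{Universes without symmetry}

When $k=g$, the low energy metric is $ds_{0}^{2}=k^{2}ds^{2}$, which is meaningful for an inhomogeneous, tilted and rotating fluid. Write $ds^{2}=-\alpha^{2}dT^{2}+h_{ab}dx^{a}dx^{b}$. With $T$ as the parameter, the geodesics of $ds_{0}^{2}$ have the Hamiltonian and affine parameter
\begin{equation}
W=\alpha\sqrt{\kappa k^{2}+p^{2}},\qquad |d\ell|=\frac{\alpha^{2}k^{2}}{W}\,|dT|,\qquad p^{2}=h^{ab}p_{a}p_{b}. \label{W}
\end{equation}

\emph{The second model.} Consider any smooth solution, with any mass terms, on $[T_{0},T_{1}]\times\Sigma$ with $\Sigma$ closed and connected. Assume that $\varepsilon>1$ at $T_{0}$ and $\varepsilon<1$ at $T_{1}$. Let $w=1-\varepsilon=1/k$, and let $M$ be the component of $\{w>0\}$ that contains the final slice. We assume nothing about the regularity or the causal character of the set $w=0$.

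Along a causal geodesic in $M$ we have $dW/dT=\partial_{T}W$. All fields are smooth on the compact slab, so
\begin{equation}
|d\ln W|\leq C|dT|+\frac{C\kappa}{w^{3}W^{2}}|dT|\leq C|dT|+\frac{C\kappa}{wW}|d\ell|\leq C|dT|+C|d\ell|.
\end{equation}
The last step uses $wW\geq\alpha$ when $\kappa=1$. Causal curves have bounded coordinate speed, so $|dw|\leq C|dT|$, and Eq.~(\ref{W}) gives
\begin{equation}
|d(1/w)|\leq CW|d\ell|.
\end{equation}
On a finite affine interval, the first inequality bounds $W$ and the second then bounds $1/w$. A past directed geodesic and its tangent thus remain in a compact set, away from $w=0$ and from $T=T_{0}$, and the geodesic can be continued. For null geodesics this is Penrose's familiar property of a conformal boundary \cite{Penrose}.

In an orthonormal frame, the Riemann tensor of $w^{-2}ds^{2}$ is a sum of terms $w^{2}\mathrm{Riem}$, $w\nabla\nabla w$ and $(\nabla w)^{2}$, all of which are bounded. Hence \emph{$M$ is past timelike and null complete and has bounded curvature invariants, with no symmetry or smallness assumption.}

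The hypotheses hold for the type I solutions on a torus, and they persist for all nearby solutions. For $m=0$, Cauchy stability of the Einstein--Euler equations \cite{CB} shows that they hold for an open set of initial data, for instance with radiation.

\emph{Power laws.} Here the density is unbounded, so we need control of the solution up to the big bang. This is available for $m=0$ and $P=\rho$, from the stability theorem of Rodnianski and Speck \cite{RS}. For data on the three-torus close enough to flat FRW data in a high Sobolev norm, the past of a suitable slice is covered by $0<T\leq1$. With $K=(2\alpha)^{-1}h^{-1}\partial_{T}h$, their estimates imply
\begin{equation}
\|\alpha-1\|_{C^{0}}+\|TK-\tfrac13\|_{C^{0}}+\|T^{2}\varrho-\tfrac13\|_{C^{0}}\leq\eta,\qquad
\|\alpha\|_{C^{1}}+\|T^{2}\varrho\|_{C^{1}}\leq CT^{-1/4}.
\end{equation}
The norms refer to spatial coordinate components, and $\eta$ can be made arbitrarily small by shrinking the neighborhood of data.

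For small $\eta$ the eigenvalues of $\alpha K$ lie between $0$ and $1/(2T)$, so $h(T)\geq T\,h(1)$. If $k=g\propto\rho^{s}$ at high density, then for small $T$ the function $k$ is comparable to $T^{-2s}$, and
\[
|\nabla\ln\alpha|_{h}+|\nabla\ln k|_{h}\leq CT^{-3/4}.
\]
The Hamiltonian $W$ depends on position only through $\alpha$, $k$ and $p$, and $p$ has zero Poisson bracket with itself. Hamilton's equations therefore give, almost everywhere,
\begin{equation}
\Big|\frac{dp}{dT}\Big|\leq\frac{p}{2T}+CT^{-3/4}(k+p).
\end{equation}
For $s\geq1/2$, the function $z=T^{2s}p$ obeys $-dz/dT\leq CT^{-3/4}(1+z)$, and so stays bounded as $T\to0$. Thus $p\leq Ck$, and Eq.~(\ref{W}) gives $|d\ell|\geq T^{-2s}|dT|/C$, whose integral diverges. For $s<1/2$, every timelike curve has past length at most $C\int_{0}T^{-2s}dT$, which is finite.

Hence \emph{on this open set of data without symmetry, the low energy metric is past causally complete if and only if $s\geq1/2$.} This is the threshold $s\geq1/\gamma$ of the Bianchi universes, evaluated at $\gamma=2$.

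\section{Closing remarks}

We have determined exactly which rainbow functions make all non-tilted Bianchi universes of massive gravity's rainbow geodesically complete. The answer is the single integral (\ref{crit}). It follows from two bounds, $|\dot V|\leq C$ and $p\leq C/V$, which hold through Mixmaster oscillations and repeated bounces, and which a type I solution saturates simultaneously. Because shear controls that solution, the equation of state, the graviton mass and the running constants drop out. The spatial function $g$, which plays no role in the comoving test, enters both the criterion and the curvature bound. Of the three usual models, the first is complete, the second is complete with bounded curvature, and the third admits singular universes.

These statements concern the low energy metric and the metrics of probes of fixed energy. The rainbow functions do not cure the metric at the average energy of the fluid. Such a dependence of completeness on the metric frame is discussed in general in Ref.~\cite{RW}. Our criterion assumes mass terms of nonnegative energy, and it does not cover tilted or Kantowski--Sachs models. The inhomogeneous results assume either a solution that is regular up to the Planck density, or a nearly isotropic stiff fluid with $m=0$. It remains open whether a criterion like Eq.~(\ref{crit}) governs generic inhomogeneous radiation universes with unbounded density.

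\end{document}
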